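\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P_{\neq0}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\title{A short proof of non-uniqueness for electron MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. Dai proved that every smooth, divergence-free, zero-mean vector field on $\T^3\times[0,T]$ can be approximated in suitable spaces $L^\gamma_tW^{1,p}_x$ by weak solutions of the electron magnetohydrodynamics equation with the same initial data. We give a short, self-contained proof for the full range of resistivities and exponents. It uses one explicit building block, a rigid rotation field cut off to a ball, which the Hall term translates along its axis. The same construction covers both cases of the theorem, as well as the equation without resistivity.
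\end{abstract}

\maketitle

\section{Introduction}

We study the electron magnetohydrodynamics (MHD) equation with resistivity of order $\alpha\geq1$,
\begin{equation}\label{emhd}
B_t+\nabla\times((\nabla\times B)\times B)=-(-\Delta)^\alpha B,\qquad \div B=0,
\end{equation}
on $\T^3=\R^3/\Z^3$. Since $(\nabla\times B)\times B$ and $\div(B\otimes B)$ differ by a gradient, the equation makes sense for square integrable fields.

\begin{defn}
A divergence-free field $B\in L^2(\T^3\times[0,T])$ is a weak solution of \eqref{emhd} with initial data $B_{\rm in}$ if
\begin{equation}\label{weak}
\int_{\T^3}B_{\rm in}\cdot\varphi(\cdot,0)\,dx+\int_0^T\!\!\int_{\T^3}\Big(B\cdot\big(\partial_t\varphi-(-\Delta)^\alpha\varphi\big)+(B\otimes B):\nabla(\nabla\times\varphi)\Big)\,dx\,dt=0
\end{equation}
for all smooth divergence-free $\varphi$ on $\T^3\times\R$ that vanish for $t\geq T$.
\end{defn}

The equation is invariant under $B\mapsto\lambda^{2\alpha-2}B(\lambda x,\lambda^{2\alpha}t)$. Hence the period of the torus is immaterial, and $L^\gamma_tW^{1,p}_x$ is critical when $\frac{2\alpha}\gamma+\frac3p=2\alpha-1$. Dai \cite{Dai} established an approximation theorem, and with it non-uniqueness, in two families of supercritical spaces. Our purpose is to give a simpler proof of that theorem.

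We write $\|f\|_{W^{1,p}}=\big\||f|+|\nabla f|\big\|_{L^p}$ for $0<p\leq\infty$, and $\PP f=f-\int_{\T^3}f$. Matrices carry the Frobenius norm, and $\iint$ denotes integration over $\T^3\times[0,T]$.

\subsection{Main results}

Put
\[
p_\alpha=\tfrac65\quad\text{for }1\leq\alpha<\tfrac74,\qquad p_\alpha=\tfrac3{2\alpha-1}\quad\text{for }\tfrac74\leq\alpha<3 .
\]
Apart from its last sentence, the following is the main theorem of \cite{Dai}.

\begin{thm}\label{thm-main}
Let $H$ be a smooth divergence-free field on $\T^3\times[0,T]$ with zero spatial mean, and let $\ve_*>0$. Suppose that either
\begin{itemize}
\item[(i)] $\alpha\in[1,2]$, $0<\gamma<\frac43$ and $p=\infty$; or
\item[(ii)] $\alpha\in[1,3)$, $\gamma=\infty$ and $0<p<p_\alpha$.
\end{itemize}
Then \eqref{emhd} has a weak solution $B\in L^\gamma_tW^{1,p}_x$ with zero spatial mean and initial data $H(\cdot,0)$ such that
\begin{equation}\label{close}
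\|B-H\|_{L^1_tL^2_x}+\|B-H\|_{L^\gamma_tW^{1,p}_x}\leq\ve_*.
\end{equation}
In addition, $B(t)\in C^1(\T^3)$ for a.e.\ $t$, and $B\in L^{\gamma'}_tW^{1,p'}_x$ for every pair $(\gamma',p')$ allowed in the same case.
\end{thm}

\begin{cor}\label{cor}
In either case, every smooth divergence-free initial field with zero mean gives rise to infinitely many weak solutions in $L^\gamma_tW^{1,p}_x$.
\end{cor}

\begin{rem}
For $\alpha\geq2$, case (ii) involves only exponents $p<1$. Since $B(t)\in C^1$ for a.e.\ $t$, the quasi-norm in \eqref{close} is computed with the classical gradient.
\end{rem}

\begin{rem}
As in the proof in \cite{Dai}, the two cases produce different solutions. This is unavoidable. Indeed, $\|u\|^2_{L^2_{t,x}}\leq\|u\|_{L^{5/4}_tL^\infty_x}^{5/4}\|u\|_{L^\infty_tL^{3/4}_x}^{3/4}$, so a field $H$ that can be approximated in both senses at once is itself a solution.
\end{rem}

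The proof also gives the non-resistive result of \cite{Dai}.

\begin{thm}\label{thm-2}
If the term $(-\Delta)^\alpha B$ is deleted from \eqref{emhd}, the conclusion of Theorem \ref{thm-main} holds for $\gamma<\frac43$, $p=\infty$, and for $\gamma=\infty$, $p<\frac65$.
\end{thm}

\subsection{Relevant previous work}

Convex integration was brought to fluid equations by De Lellis and Sz\'ekelyhidi \cite{DLS}, and its intermittent form is due to Buckmaster and Vicol \cite{BV}. It was applied to Hall MHD in \cite{Dai-Hall} and to stationary electron MHD in \cite{Peng}. The only earlier proof of Theorem \ref{thm-main} known to us is that of \cite{Dai}, which builds on \cite{ChL,LQZZ}. It consists of two constructions. Case (i) uses the Mikado flows of \cite{DSz}. Case (ii) uses the intermittent jets of \cite{BCV}, which require an additional corrector, quadratic in the jets. Both rely on a geometric lemma, disjointly supported families of blocks, Calder\'on--Zygmund estimates, and a super-exponential sequence of frequencies with inductive derivative bounds. None of these is needed here. The two systems of parameter inequalities in \cite{Dai} are replaced by the three limits in \eqref{three}.

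Several ideas below are borrowed. The use of the vector potential and the count of exponents follow \cite{Dai}. Concentration in time, its linear corrector, and the form of the iteration statement come from Cheskidov and Luo \cite{ChL}. Lemma \ref{le-osc} is the improved antidivergence of \cite{MS,ChL}. Removing an error one elementary piece at a time goes back to Nash \cite{Nash}, and freezing coefficients on small sets is familiar from \cite{DLS}. Blocks whose speed follows their amplitude appear in \cite{ChL2}. Bru\`e, Colombo and Kumar \cite{BCK} used exact travelling waves as building blocks for the 2D Euler equation, and Nguyen and Wang \cite{NW} used Hill's vortex for the 3D Navier--Stokes equation.

It is classical that electron MHD reduces to the Burgers equation for axisymmetric azimuthal fields. The resulting shocks are the Kingsep--Mokhov--Chukbar waves; see \cite[Section 5]{ADFL} and \cite{Ruban}, and see \cite{KRSW} for related spherical vortices. Our contribution is to use a compactly supported wave of this kind as the building block. Unlike the vortices in \cite{BCK,NW}, it has no exterior flow to truncate, and we need no averaging along its orbit.

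Section \ref{sec-prop} states the iteration proposition, Section \ref{sec-main} deduces the main results, and Section \ref{sec-proof} proves the proposition.

\section{The main inductive proposition and heuristic analysis}\label{sec-prop}

\subsection{The relaxed system}

Call a vector field \emph{regular} if it is divergence-free, has zero spatial mean, and is Lipschitz from $[0,T]$ to $C^N(\T^3)$ for every $N$. A \emph{relaxed solution} is a pair $(B,R)$, with $B$ regular and $R\in L^1_{t,x}$ a symmetric matrix field, such that
\begin{equation}\label{relaxed}
\partial_tB+(-\Delta)^\alpha B+\nabla\times\div(B\otimes B)=\nabla\times\div R
\end{equation}
in $\mathcal D'(\T^3)$ for a.e.\ $t$. No smoothness is required of $R$. If $(B,R)$ and $(w,S)$ are relaxed solutions and $\rho\in L^1_{t,x}$ is a scalar, then
\begin{equation}\label{sum}
\big(B+w,\ R+S-\rho\,\Id+B\otimes w+w\otimes B\big)
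\end{equation}
is also a relaxed solution, because $\nabla\times\div(\rho\,\Id)=0$.

\subsection{Iteration statement}

Call $(\gamma,p)$ \emph{admissible} if it satisfies (i) or (ii), and also $\gamma\geq1$ and $p\geq\frac35$. Since $p_\alpha>\frac35$, H\"older's inequality reduces Theorem \ref{thm-main} to admissible pairs. For such a pair set
\[
d(w)=\|w\|_{L^1_tL^2_x}+\|w\|_{L^\gamma_tW^{1,p}_x}+\int_0^T\min\{1,\|w(t)\|_{W^{1,\infty}}\}\,dt .
\]
Then $\iint|w|\leq d(w)$ and $d(w_1+w_2)\leq2d(w_1)+2d(w_2)$.

\begin{prop}[Main iteration]\label{prop}
Let $(\gamma,p)$ be admissible, let $(B,R)$ be a relaxed solution, and let $\ve>0$. There is a relaxed solution $(B+w,R')$ such that
\[
w(0)=0,\qquad \|R'\|_{L^1_{t,x}}\leq\ve,\qquad d(w)\leq\ve,\qquad \|w\|_{L^2_{t,x}}^2\leq10\|R\|_{L^1_{t,x}}+\ve .
\]
\end{prop}

\subsection{Heuristics}

This subsection is only motivation. Let $k$ be a unit vector, and let $u$ be a scalar that is invariant under rotations about the axis $\R k$. For $B=u\,k\times x$, the non-resistive equation becomes
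\[
\partial_tu=k\cdot\nabla(u^2).
\]
If $u$ takes only the values $0$ and $b$, then $u^2=bu$ and the equation is linear. So for a ball $D$ centered at the origin,
\[
B=b\,\one_D(x+btk)\,k\times x
\]
is an exact travelling wave. The integral of $B\otimes B$ is a multiple of $\Id-k\otimes k$. A ball can be repeated periodically whatever the direction $k$ is, so we may take $k$ to be an eigenvector of the stress we want to remove.

We will replace indicator functions by smooth cutoffs. The identity $u^2=bu$ then fails only slightly, which costs a small stress in $L^1$. We place the balls on a fine lattice and switch them on during short bursts of time. In case (i) the lattice is very fine and the balls are mildly concentrated. In case (ii) the lattice is mildly fine and the balls are very concentrated.

\section{Proof of main results}\label{sec-main}

\subsection{Proof of Theorem \ref{thm-main}}

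Assume that $(\gamma,p)$ is admissible. Let $A=\nabla\times(-\Delta)^{-1}H$, so that $\nabla\times A=H$. With the antidivergence $\mathcal R$ from \eqref{def-R}, the pair
\[
B_0=H,\qquad R_0=\mathcal R\big(\partial_tA+(-\Delta)^\alpha A\big)+H\otimes H
\]
is a relaxed solution. Choose admissible pairs $(\gamma_q,p_q)$, $q\geq1$, that start at $(\gamma,p)$ and increase to $(\frac43,\infty)$ in case (i), or to $(\infty,p_\alpha)$ in case (ii). Given $(B_{q-1},R_{q-1})$, apply Proposition \ref{prop} with exponents $(\gamma_q,p_q)$ and tolerance $2^{-q}\ve$. This gives $(B_q,R_q)$ with $B_q=B_{q-1}+w_q$.

For $q\geq2$ we have $\|w_q\|^2_{L^2_{t,x}}\leq21\cdot2^{-q}\ve$. Hence $B_q$ converges in $L^2_{t,x}$ to a divergence-free field $B$ with zero mean. Since $B_q(0)=H(0)$, testing \eqref{relaxed} shows that $B_q$ satisfies \eqref{weak} with $B_{\rm in}=H(0)$ and with $B_q\otimes B_q-R_q$ as the quadratic term. This tensor tends to $B\otimes B$ in $L^1_{t,x}$, so $B$ is a weak solution with initial data $H(0)$.

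The function $\sum_q\min\{1,\|w_q(t)\|_{W^{1,\infty}}\}$ is integrable. Therefore the series $B(t)-H(t)=\sum_qw_q(t)$ converges absolutely in $C^1$ for a.e.\ $t$.

Let $(\gamma',p')$ be admissible and belong to the same case. By H\"older's inequality,
\[
\|w_q\|_{L^{\gamma'}_tW^{1,p'}_x}\leq\max\{1,T\}\,2^{-q}\ve
\]
for all large $q$, and for all $q$ when $(\gamma',p')=(\gamma,p)$. The power $\frac35$ of this quasi-norm is countably subadditive. Thus $B\in L^{\gamma'}_tW^{1,p'}_x$ and $\|B-H\|_{L^\gamma_tW^{1,p}_x}\leq C_T\ve$. Also $\|B-H\|_{L^1_tL^2_x}\leq\ve$. Taking $\ve$ small gives \eqref{close}. \qed

\subsection{Proof of Corollary \ref{cor}}

Fix a smooth divergence-free field $U(x)$ with zero mean and $\|tU\|_{L^1_tL^2_x}=1$. Apply Theorem \ref{thm-main} with $\ve_*=\frac13$ to $H_j=B_{\rm in}+jtU$, $j\in\mathbb N$. By \eqref{close}, the resulting solutions are distinct. \qed

\subsection{Proof of Theorem \ref{thm-2}}

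Repeat the proofs of Theorem \ref{thm-main} and Proposition \ref{prop} for $\alpha=1$, omitting every term that contains $(-\Delta)^\alpha$. These terms enter the construction only as errors. \qed

\section{Proof of the iteration proposition}\label{sec-proof}

\subsection{Reduction to an elementary stress}

Call a symmetric matrix field $S\in L^1_{t,x}$ \emph{attainable} if for every $\ve>0$ there is a relaxed solution $(w,\widetilde S)$ with
\begin{equation}\label{attain}
w(0)=0,\qquad\|\widetilde S-S\|_{L^1_{t,x}}\leq\ve,\qquad d(w)\leq\ve,\qquad\iint|w|^2\leq\iint\tr S+\ve .
\end{equation}

\begin{lem}\label{le-elem}
Let $m\geq0$, let $J\subset[0,T]$ be an interval of positive length, let $E\subset\T^3$ be an open cube, and let $|k|=1$. Then
\[
S=m\,\one_J(t)\one_E(x)\,P,\qquad P=\Id-k\otimes k,
\]
is attainable.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop}, assuming Lemma \ref{le-elem}]
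It is immediate from \eqref{attain} that $L^1$ limits of attainable fields are attainable. So are sums. To see this, choose $(w_1,\widetilde S_1)$ for $S_1$ with tolerance $\ve$, and then $(w_2,\widetilde S_2)$ for $S_2$ with tolerance $\ve/(1+\|w_1\|_{L^\infty_{t,x}})$. Then $\iint|w_1||w_2|\leq\ve$, so the superposition \eqref{sum} with $\rho=0$ satisfies \eqref{attain} for $S_1+S_2$ with tolerance $4\ve$.

Now set
\[
\rho=\tr R+2|R|,\qquad S=\rho\,\Id-R,
\]
so that $\tr S=2\tr R+6|R|\leq10|R|$. At a point where $R$ has eigenvalues $\mu_i$ and orthonormal eigenvectors $k_i$,
\[
S=\sum_{i=1}^3(\mu_i+|R|)(\Id-k_i\otimes k_i),\qquad\mu_i+|R|\geq0 .
\]
Hence $S$ is attainable if $R$ is a step function on finitely many disjoint boxes $E\times J$. Such functions are dense in $L^1_{t,x}$ and the map $R\mapsto S$ is Lipschitz, so $S$ is attainable for every $R$.

Take $(w,\widetilde S)$ as in \eqref{attain} with tolerance $\ve/(1+2\|B\|_{L^\infty_{t,x}})$. By \eqref{sum}, the proposition holds with $R'=\widetilde S-S+B\otimes w+w\otimes B$.
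\end{proof}

It remains to prove Lemma \ref{le-elem}. Fix $m,J,E,k$ and $\ve>0$.

\subsection{Building blocks}

Let $D=\{y\in\R^3:|y|<\frac12\}$. Take a nonzero radial function $\zeta\in C_c^\infty(D)$ with $0\leq\zeta\leq1$, and $\chi\in C^\infty(\T^3)$ with $0\leq\chi\leq\one_E$. Choose them so close in $L^1$ to $\one_D$ and $\one_E$ that
\begin{equation}\label{cutoffs}
2m|J|\Big(|E|-c_\zeta\int\chi^2\Big)<\ve,\qquad\text{where}\quad c_\zeta=\frac{\int\zeta^2|k\times y|^2\,dy}{\int\zeta|k\times y|^2\,dy}\leq1 .
\end{equation}
They stay fixed from now on. Define
\[
\psi(y)=\int_{|y|}^\infty s\,\zeta(sk)\,ds,\qquad W=\zeta\,k\times y,\qquad M=\zeta\,(k\times y)\otimes(k\times y),\qquad\kappa=\int\psi>0 .
\]
Then $\nabla\psi=-\zeta y$, so $\psi$, $W$ and $M$ are smooth and compactly supported in $D$. Note that $W\otimes W=\zeta M$. The next lemma contains all the algebra of the travelling wave.

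\begin{lem}\label{le-block}
We have $W=\nabla\times(\psi k)$, $\div M=P\nabla\psi$ and $\int M=\kappa P$. In particular, $\int\tr M=2\kappa$ and $\int|W|^2=2\kappa c_\zeta$.
\end{lem}

\begin{proof}
First, $\nabla\times(\psi k)=\nabla\psi\times k=W$. Hence $\div W=0$, and
\[
\div M=(W\cdot\nabla)(k\times y)=k\times(\nabla\psi\times k)=P\nabla\psi .
\]
Thus $K=M-\psi P$ is divergence-free and compactly supported, so $\int K_{ij}=-\int y_j(\div K)_i=0$. The last two identities follow from $\tr P=2$ and the definition of $c_\zeta$.
\end{proof}

The construction has four parameters: positive integers $\sigma,\nu$, and real numbers $r\in(0,1]$ and $\tau\geq1$. We put $\lambda=\sigma/r$. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on everything fixed so far, but not on these parameters or on $t$.

Fix $G\in C_c^\infty(0,1)$ with $\int G^2=1$. Divide $J$ into $\nu$ equal intervals with left endpoints $t_1,\dots,t_\nu$, and set
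\[
g(t)=\tau^{\frac12}\sum_{j=1}^\nu G\Big(\frac{\tau\nu(t-t_j)}{|J|}\Big),\qquad h(t)=\int_0^t(\one_J-g^2)\,ds .
\]
The function $g^2$ vanishes outside $J$ and has average $1$ on each of the $\nu$ intervals. We have $g(0)=h(0)=0$ and, for $1\leq s\leq\infty$,
\begin{equation}\label{est-g}
|\supp g|\lesssim\tau^{-1},\qquad\|g\|_{L^s}\lesssim\tau^{\frac12-\frac1s},\qquad\|g'\|_{L^1}\lesssim\nu\tau^{\frac12},\qquad\|h\|_{L^\infty}\lesssim\nu^{-1}.
\end{equation}
The amplitude and the displacement of the balls are
\[
b(t)=\Big(\frac m{\kappa r^3}\Big)^{\frac12}g(t),\qquad\theta(t)=\lambda\int_0^tb\,ds .
\]

For a scalar, vector or matrix valued $f\in C_c^\infty(D)$, let
\[
f_{(k)}(x,t)=\sum_{j\in\Z^3}f\big(\lambda(x+\theta(t)k-j/\sigma)\big).
\]
This function is $\sigma^{-1}\Z^3$-periodic in $x$, and the summands have disjoint supports. For $N\geq0$ and $0<s\leq\infty$,
\begin{equation}\label{est-f}
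\partial_tf_{(k)}=\lambda b\,(k\cdot\nabla)f_{(k)},\qquad\int_{\T^3}f_{(k)}\,dx=r^3\int f,\qquad\|\nabla^Nf_{(k)}\|_{L^s_x}=\lambda^Nr^{\frac3s}\|\nabla^Nf\|_{L^s}.
\end{equation}
For a fixed $\phi\in C^\infty(\T^3)$, Lemma \ref{le-osc} gives $\int\phi\,\PP f_{(k)}\,dx=O(\sigma^{-1}r^3)$. Since $r^3\int b^2\,dt=m|J|/\kappa$, it follows that
\begin{equation}\label{average}
\iint b^2\phi f_{(k)}=\frac{m|J|}\kappa\int\phi\int f+O(\sigma^{-1}).
\end{equation}

\subsection{Perturbations of magnetic and potential fields}

Define the potential $v=v^{\rm p}+v^{\rm t}$ by
\[
v^{\rm p}=\lambda^{-1}b\,\chi\,(\PP\psi_{(k)})\,k,\qquad v^{\rm t}=m\,h\,P\nabla\chi,
\]
and let $w=\nabla\times v$. Then $w$ is regular and $w(0)=0$. By Lemma \ref{le-block}, $w=w^{\rm p}+w^{\rm c}+w^{\rm t}$, where
\[
w^{\rm p}=b\,\chi W_{(k)},\qquad w^{\rm c}=\lambda^{-1}b\,(\psi_{(k)}-\kappa r^3)\,\nabla\chi\times k,\qquad w^{\rm t}=m\,h\,\nabla\times(P\nabla\chi).
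\]

\begin{lem}\label{le-w}
The perturbation satisfies
\begin{gather}
\iint|w^{\rm p}|^2=2m|J|\,c_\zeta\int\chi^2+O(\sigma^{-1}),\qquad\|w-w^{\rm p}\|_{L^2_{t,x}}\lesssim\lambda^{-1}+\nu^{-1},\label{est-L2}\\
d(w)\lesssim\tau^{-\frac12}+\nu^{-1}+\tau^{\frac12-\frac1\gamma}\lambda\,r^{\frac3p-\frac32}.\label{est-d}
\end{gather}
\end{lem}

\begin{proof}
The first formula is \eqref{average} with $\phi=\chi^2$ and $f=|W|^2$. By \eqref{est-g} and \eqref{est-f}, at each time
\begin{gather*}
\|w^{\rm p}\|_{L^2}+\lambda\|w^{\rm c}\|_{L^2}\lesssim|g|,\qquad\|w^{\rm t}\|_{W^{1,\infty}}\lesssim\nu^{-1},\\
\|w^{\rm p}+w^{\rm c}\|_{W^{1,p}}\lesssim|b|\big(\lambda r^{\frac3p}+\lambda^{-1}r^3\big)\lesssim|g|\,\lambda\,r^{\frac3p-\frac32}.
\end{gather*}
The last step uses $\lambda^{-2}r^3\leq r^5\leq r^{3/p}$, which holds because $p\geq\frac35$. Taking norms in time with \eqref{est-g} bounds $w-w^{\rm p}$ and the first two terms of $d(w)$. The third term of $d(w)$ is $O(\tau^{-1}+\nu^{-1})$, since $w=w^{\rm t}$ at times outside $\supp g$.
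\end{proof}

\subsection{New stress tensor}

By \eqref{est-f} and Lemma \ref{le-block}, for a.e.\ $t$,
\begin{align*}
\partial_tv^{\rm p}&=b^2\chi\,(k\otimes k)\nabla\psi_{(k)}+\lambda^{-1}b'\chi\,(\PP\psi_{(k)})\,k,\\
\div(b^2\chi M_{(k)})&=b^2\chi\,P\nabla\psi_{(k)}+b^2(\PP M_{(k)})\nabla\chi+mg^2P\nabla\chi,\\
\partial_tv^{\rm t}&=m(\one_J-g^2)P\nabla\chi .
\end{align*}
Since $k\otimes k+P=\Id$, the leading terms of the first two lines add up to
\[
b^2\chi\nabla\psi_{(k)}=\nabla\big(b^2\chi\,\PP\psi_{(k)}\big)-b^2(\PP\psi_{(k)})\nabla\chi .
\]
Summing the three lines therefore gives
\begin{equation}\label{identity}
\begin{split}
\partial_tv+\div(b^2\chi M_{(k)})={}&\div(m\one_J\chi P)+\nabla\big(b^2\chi\,\PP\psi_{(k)}\big)\\
&+b^2\big(\PP(M_{(k)}-\psi_{(k)}\Id)\big)\nabla\chi+\lambda^{-1}b'\chi\,(\PP\psi_{(k)})\,k .
\end{split}
\end{equation}
With the operators $\mathcal R$ and $\mathcal B$ of the Appendix and the standard basis $e_1,e_2,e_3$, define the symmetric tensors
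\begin{align*}
R_{\rm osc}&=b^2\sum_{j=1}^3\mathcal B\big(\partial_j\chi,\ \PP(M_{(k)}-\psi_{(k)}\Id)e_j\big),\\
R_{\rm lin}&=\lambda^{-1}b'\,\mathcal B\big(\chi,\ (\PP\psi_{(k)})k\big)+\mathcal R(-\Delta)^\alpha v,\\
R_{\rm cor}&=w\otimes w-w^{\rm p}\otimes w^{\rm p},\\
R_{\rm cut}&=w^{\rm p}\otimes w^{\rm p}-b^2\chi M_{(k)}+m\one_J(\chi-\one_E)P,
\end{align*}
and set
\[
\widetilde S=S+R_{\rm osc}+R_{\rm lin}+R_{\rm cor}+R_{\rm cut}.
\]
By \eqref{identity}, the field $\partial_tv+(-\Delta)^\alpha v+\div(w\otimes w)-\div\widetilde S$ is a gradient plus a vector that depends only on $t$. Its curl vanishes, so $(w,\widetilde S)$ is a relaxed solution.

\subsection{Estimates of the new stress error}

By Lemma \ref{le-osc} and \eqref{est-f}, each tensor $\mathcal B(\cdot,\cdot)$ above has $L^1_x$ norm $O(\sigma^{-1}r^3)$. Moreover,
\[
\|v^{\rm p}\|_{L^1_x}+\lambda^{-6}\|\Delta^3v^{\rm p}\|_{L^1_x}\lesssim\lambda^{-1}r^3|b|,\qquad\|v^{\rm t}\|_{L^1_x}+\|\Delta^3v^{\rm t}\|_{L^1_x}\lesssim\nu^{-1}.
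\]
Apply Lemma \ref{le-diss} to $v^{\rm p}$ with $L=\lambda$ and to $v^{\rm t}$ with $L=1$. Using \eqref{est-g}, \eqref{est-L2} and $\sigma=\lambda r$, we obtain
\begin{equation}\label{est-R}
\begin{split}
\|R_{\rm osc}\|_{L^1_{t,x}}&\lesssim\sigma^{-1}r^3\|b\|_{L^2}^2\lesssim\sigma^{-1},\\
\|R_{\rm lin}\|_{L^1_{t,x}}&\lesssim\lambda^{-1}\sigma^{-1}r^3\|b'\|_{L^1}+\lambda^{2\alpha-2}r^3\|b\|_{L^1}+\nu^{-1}\\
&\lesssim\nu\tau^{\frac12}\lambda^{-2}r^{\frac12}+\tau^{-\frac12}\lambda^{2\alpha-2}r^{\frac32}+\nu^{-1},\\
\|R_{\rm cor}\|_{L^1_{t,x}}&\leq\|w-w^{\rm p}\|_{L^2_{t,x}}\big(\|w\|_{L^2_{t,x}}+\|w^{\rm p}\|_{L^2_{t,x}}\big)\lesssim\lambda^{-1}+\nu^{-1}.
\end{split}
\end{equation}
Finally, the tensor
\[
-R_{\rm cut}=b^2\chi(1-\chi\zeta_{(k)})M_{(k)}+m\one_J(\one_E-\chi)P
\]
is positive semidefinite, so its norm is at most its trace. By \eqref{average} and \eqref{est-L2},
\begin{equation}\label{est-cut}
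\begin{split}
\|R_{\rm cut}\|_{L^1_{t,x}}&\leq\iint b^2\chi\tr M_{(k)}-\iint|w^{\rm p}|^2+2m|J|\Big(|E|-\int\chi\Big)\\
&=2m|J|\Big(|E|-c_\zeta\int\chi^2\Big)+O(\sigma^{-1}).
\end{split}
\end{equation}

\subsection{Choice of parameters}

We let $\sigma\to\infty$, so that $\lambda\to\infty$ too. It suffices to choose $r,\tau,\nu$ as functions of $\sigma$ such that $\tau,\nu\to\infty$ and
\begin{equation}\label{three}
\nu\tau^{\frac12}\lambda^{-2}r^{\frac12}\to0,\qquad\tau^{-\frac12}\lambda^{2\alpha-2}r^{\frac32}\to0,\qquad\tau^{\frac12-\frac1\gamma}\lambda\,r^{\frac3p-\frac32}\to0 .
\end{equation}
Indeed, \eqref{est-d} then gives $d(w)\to0$. From \eqref{est-R}, \eqref{est-cut} and \eqref{cutoffs} we get $\limsup\|\widetilde S-S\|_{L^1_{t,x}}<\ve$. By \eqref{est-L2},
\[
\lim\iint|w|^2=2m|J|\,c_\zeta\int\chi^2\leq2m|J||E|=\iint\tr S .
\]
So \eqref{attain} holds for large $\sigma$.

\medskip
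\emph{Case} (i). Take $r=1/\log\sigma$, $\tau=\lambda^4$ and $\nu=\lceil\log(1/r)\rceil$. The three quantities in \eqref{three} are
\[
\lceil\log(1/r)\rceil\,r^{\frac12},\qquad\lambda^{2\alpha-4}r^{\frac32},\qquad\lambda^{3-\frac4\gamma}(\log\sigma)^{\frac32}.
\]
They tend to zero because $r\to0$, $\alpha\leq2$, $\gamma<\frac43$ and $\lambda\geq\sigma$.

\medskip
\emph{Case} (ii). The hypothesis $p<p_\alpha$ says exactly that there is a number $s$ with
\[
\max\{0,\ 2\alpha-\tfrac72\}<s<\tfrac3p-\tfrac52 .
\]
Since $p\geq\frac35$, we also have $s<\frac52$. Take $r=e^{-\sigma}$, $\tau=r^{-2s}$ and $\nu=\sigma$. The three quantities are
\[
\sigma^{-1}r^{\frac52-s},\qquad\sigma^{2\alpha-2}r^{s+\frac72-2\alpha},\qquad\sigma\,r^{\frac3p-\frac52-s}.
\]
Each contains a positive power of $r=e^{-\sigma}$, and so tends to zero.

\medskip
This proves Lemma \ref{le-elem}, and with it Proposition \ref{prop}. \qed

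\appendix

\section{Technical Lemmas}

The facts in this appendix are standard, and we include their proofs. For a smooth vector field $f$ on $\T^3$, put
\begin{equation}\label{def-R}
\mathcal Rf=\nabla u+(\nabla u)^{T}-(\div u)\,\Id,\qquad u=\Delta^{-1}\PP f .
\end{equation}
Then $\mathcal Rf$ is symmetric and $\div\mathcal Rf=\Delta u=\PP f$. The gradient of the periodic Green function is $O(|x|^{-2})$, hence integrable, so $\|\mathcal Rf\|_{L^1}\leq C\|f\|_{L^1}$.

\begin{lem}\label{le-osc}
Let $\sigma$ be a positive integer, let $f$ be a smooth $\sigma^{-1}\Z^3$-periodic vector field with zero mean, and let $\phi\in C^\infty(\T^3)$. The symmetric tensor
\[
\mathcal B(\phi,f)=\phi\,\mathcal Rf-\mathcal R\big((\mathcal Rf)\nabla\phi\big)
\]
satisfies $\div\mathcal B(\phi,f)=\PP(\phi f)$, and
\[
\|\mathcal B(\phi,f)\|_{L^1}+\Big|\int\phi f\Big|\leq C\sigma^{-1}\|\phi\|_{C^1}\|f\|_{L^1}.
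\]
\end{lem}

\begin{proof}
Write $f(x)=F(\sigma x)$. Then $\mathcal Rf(x)=\sigma^{-1}(\mathcal RF)(\sigma x)$, so $\|\mathcal Rf\|_{L^1}\leq C\sigma^{-1}\|f\|_{L^1}$. This bounds $\mathcal B(\phi,f)$. Next,
\[
\phi f=\div(\phi\,\mathcal Rf)-(\mathcal Rf)\nabla\phi .
\]
Applying $\PP$ gives the formula for $\div\mathcal B(\phi,f)$, and integrating gives the bound for $\int\phi f$.
\end{proof}

\begin{lem}\label{le-diss}
For $1\leq\alpha<3$, $L>0$ and every smooth vector field $f$,
\[
\|\mathcal R(-\Delta)^\alpha f\|_{L^1}\leq C\big(L^{2\alpha-1}\|f\|_{L^1}+L^{2\alpha-7}\|\Delta^3f\|_{L^1}\big).
\]
\end{lem}

\begin{proof}
By \eqref{def-R}, it is enough to estimate
\[
\nabla(-\Delta)^{\alpha-1}f=\frac1{\Gamma(4-\alpha)}\int_0^\infty s^{3-\alpha}\,\nabla(-\Delta)^3e^{s\Delta}f\,ds .
\]
This identity is checked on each Fourier mode. Differentiating the Gaussian kernel gives $\|\nabla^je^{s\Delta}\|_{L^1\to L^1}\leq C_js^{-j/2}$. The $L^1$ norm of the integral is therefore at most
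\[
C\|\Delta^3f\|_{L^1}\int_0^{L^{-2}}s^{\frac52-\alpha}\,ds+C\|f\|_{L^1}\int_{L^{-2}}^\infty s^{-\frac12-\alpha}\,ds,
\]
which gives the stated bound.
\end{proof}

\end{document}
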